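\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\Kval}{K^{\mathrm{val}}}
\newcommand{\Ksep}{K^{\mathrm{sep}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Digit permutations and orders of vanishing]{Digit permutations and orders of vanishing\\ of Goss $L$-series}
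\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M38, 11R58, 11G20}
\keywords{Goss zeta function, trivial zeros, digit permutations, Cartier operator, Hermitian curve}

\begin{abstract}
Goss observed that the known orders of vanishing of characteristic $p$ zeta functions at negative integers appear to be unchanged when the base $q$ digits of the argument are permuted. He proposed digit permutations as a replacement for the missing functional equation. We show that they do not preserve the orders in general. The orders of an Artin $L$-series of $\Fq(\theta)$ at finitely many negative integers not divisible by $q$ can be prescribed freely, and the zeta function of a twisted Hermitian curve in characteristic two has trivial zeros of orders $\sqrt q$ and $1$ in a single orbit. We also prove, for every curve with a rational point at infinity, that permuting well separated blocks of digits does preserve the order.
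\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve over a finite field $\Fq$ of characteristic $p$, and let $\infty$ be a rational point of $X$. We write $A$ for the ring of functions regular away from $\infty$ and $K$ for its field of fractions. The basic example is $A=\Fq[\theta]$.

Goss attached to every non-zero ideal $I$ of $A$ an element $[I]$, algebraic over $K$, which is the monic generator of $I$ when $I$ is principal. The behaviour of his zeta function at a negative integer $-j$ is described by the \emph{special polynomial}
$$Z_A(j;T)=\sum_{I}[I]^jT^{\deg I},$$
and the order of vanishing at $-j$ is by definition
$$\nu_A(j)=\ord_{T=1}Z_A(j;T);$$
see \cite[Chapter 8]{GOS}. This order is positive when $q-1$ divides $j$. The corresponding zeros are called \emph{trivial}.

For a number field, the orders of the zeta function at negative integers are read off from the gamma factors of the functional equation, and they depend only on parity. No such equation is available here. The trivial zeros of $\Fq[\theta]$ are simple, but Thakur \cite{THA} discovered rings $A$ with multiple trivial zeros. In his examples the multiplicity is governed by the sum of the digits of $j$ in base $q$. Further examples with the same feature were found by Diaz-Vargas \cite{DV}; see also \cite{BDM}.

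\subsection{Digit permutations}
A permutation $\rho$ of $\NN=\{0,1,2,\ldots\}$ acts on the positive integers by
$$\rho_*\Big(\sum_n c_nq^n\Big)=\sum_nc_nq^{\rho(n)},\qquad 0\le c_n<q.$$
These maps form the group $S_{(q)}$, introduced by Goss in \cite{GOS2}. He found it by noticing that it appears to preserve the orders computed by Thakur and Diaz-Vargas. On these and other experimental grounds he put it forward as a group of symmetries of characteristic $p$ zeta functions and $L$-series, in the place of the classical reflection $s\mapsto1-s$; see \cite[\S1]{GOS2} and \cite[\S1]{GOS3}. Part of the evidence is that, for $A=\Fq[\theta]$, the degree of $Z_A(j;T)$ in $T$ is constant on every orbit (see \cite{GOS2}, and \cite{PER} for several variables). We answer the question at the origin of this proposal.

\begin{question}\label{gossquestion}
Are the orders of vanishing of characteristic $p$ zeta functions and $L$-series at negative integers invariant under $S_{(q)}$?
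\end{question}

\subsection{The main results}

\subsubsection{Artin $L$-series}
Take $A=\Fq[\theta]$. To a continuous finite-dimensional representation $V$ of $\Gal(\Ksep/K)$ over $\Fq$ is attached an $L$-series, whose order of vanishing at $-j$ we denote by $\nu_V(j)$ (see \S\ref{artin}). Raising coefficients to the $q$-th power shows that $\nu_V(qj)=\nu_V(j)$. There is no other constraint on finitely many of these orders (Theorem \ref{thmartin}):

\medskip
\emph{Let $J$ be a finite set of positive integers not divisible by $q$, and let $\mu:J\to\NN$ be any function. There is a representation $V$ with $\nu_V(j)=\mu(j)$ for all $j\in J$.}
\medskip

This holds for every $q$. It follows that the identity is the only element of $S_{(q)}$ preserving all the functions $\nu_V$. It also follows that, for every $j$ with at least two non-zero digits, some finite Galois extension of $\Fq(\theta)$ has a zeta function whose order is not constant on the orbit of $j$ (Corollaries \ref{coridentity} and \ref{cordedekind}). The proof of the theorem shows that the different exponents $j$ give independent representations of one graded algebra of Cartier operators.

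\subsubsection{Zeta functions of curves}
The answer is also negative in the setting where the question arose, that of the trivial zeros of $Z_A$ (Theorem \ref{thmcurve}):

\medskip
\emph{Let $Q\ge4$ be a power of $2$, let $q=Q^2$ and $c\in\Fq\setminus\mathbb F_Q$, and let}
$$A=\Fq[x,y]/(y^Q+y+x^{Q+1}+c).$$
\emph{Then $\nu_A(q^n+q-2)$ equals $Q$ for $n=1$, and equals $1$ for all $n\ge q$.}
\medskip

All these exponents are divisible by $q-1$ and by the exponent of the class group, and they lie in one orbit. The degree of the special polynomial is not constant on that orbit either. The theorem also shows that the orders of the trivial zeros are unbounded as $q$ and $A$ vary, with $\infty$ rational. We know of no earlier family with this property for the sum over all ideals. Conditions forcing order at least $q$ are given in \cite{BDM}, where no example satisfying them was found.

\subsubsection{What remains of the symmetry}
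A weaker invariance holds for every $A$ and for every $V$ (Theorem \ref{thmblocks}). Let $g$ be the genus of $X$, $h$ its class number, and $s$ the sum of the digits of $j$. In the case of $Z_A$ we obtain:

\medskip
\emph{Let $B\ge1$ satisfy $q^B\ge h(g+s)$, and cut the base $q$ expansion of $j$ at every run of at least $B$ zeros. The order $\nu_A(j)$ and the degree of $Z_A(j;T)$ depend only on the resulting blocks, and not on their positions.}
\medskip

To prove this we replace the Frobenius twists attached to the blocks by independent variables. Such series in several variables go back to Pellarin \cite{PEL} and Angl\`es--Pellarin \cite{AP}. They were related to digit permutations by Perkins \cite{PER}, and studied over general curves in \cite{ADT}.

\section{Notation and background}

We use the following notation throughout.
\begin{itemize}
\item $g$, $h$: the genus of $X$ and the class number of $A$.
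\item $K_\infty$: the completion of $K$ at $\infty$, with a fixed uniformizer $\pi$.
\item $\deg a$: the order of the pole of $a\in K^\times$ at $\infty$. We call $a$ \emph{monic} if $\pi^{\deg a}a\equiv1\pmod\pi$.
\item $\deg I=\dim_{\Fq}A/I$, for a non-zero ideal $I$.
\item $\ell_q(j)$: the sum of the digits of $j$ in base $q$.
\item $F[x]_{<n}$: the polynomials of degree less than $n$ over a field $F$.
\end{itemize}
A \emph{prime} of a polynomial ring is a monic irreducible polynomial. An \emph{orbit} is an orbit of $S_{(q)}$ on the positive integers.

\subsection{Special polynomials}\label{special}
The group of $1$-units of the perfect closure of $K_\infty$ is uniquely divisible. Hence there is a unique homomorphism $I\mapsto[I]$, from the fractional ideals of $A$ to the multiplicative group of that field, such that $\pi^{\deg I}[I]$ is a $1$-unit and $[aA]=a$ for monic $a$ \cite[\S8.2]{GOS}.

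The elements $[I]$ generate an extension $\Kval$ of $K$. It is spanned over $K$ by one value $[I]$ from each ideal class, so its degree is at most $h$. It inherits from the perfect closure of $K_\infty$ a place with residue field $\Fq$. If $I\subset A$, then $[I]^h$ is an element of $A$ of degree $h\deg I$. So the polar divisor of $[I]$ is $\deg I$ times the pull-back of $\infty$ to $\Kval$.

In each ideal class $\mathfrak c$, choose an integral ideal $I_{\mathfrak c}$ of least degree. The $\Fq$-vector space $I_{\mathfrak c}^{-1}$ has a basis $f_0=1,f_1,f_2,\ldots$ of monic elements with increasing degrees. Put $n_k(\mathfrak c)=\deg I_{\mathfrak c}+\deg f_k$. By the Riemann--Roch theorem, $n_k(\mathfrak c)\le g+k$. The next lemma is a standard computation of power sums; compare \cite{THA}.

\begin{lemma}\label{lempowersums}
The series $Z_A(j;T)$ is a polynomial of degree at most $g+\ell_q(j)/(q-1)$. If $\ell_q(j)=q-1$, then
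\begin{equation}\label{classsum}
Z_A(j;T)=\sum_{\mathfrak c}[I_{\mathfrak c}]^j\big(T^{n_0(\mathfrak c)}-T^{n_1(\mathfrak c)}\big).
\end{equation}
\end{lemma}

\begin{proof}
The class $\mathfrak c$ contributes
$$[I_{\mathfrak c}]^j\sum_{k\ge0}T^{n_k(\mathfrak c)}\sum_{\lambda\in\Fq^k}(f_k+\lambda_{k-1}f_{k-1}+\cdots+\lambda_0f_0)^j.$$
Expanding $j$ in base $q$ shows that the summand is a polynomial function of $\lambda$ of degree at most $\ell_q(j)$. Its sum over $\Fq^k$ vanishes if $k(q-1)>\ell_q(j)$. If $k=1$ and $\ell_q(j)=q-1$, it is monic of degree $q-1$ in $\lambda_0$, and its sum is $-1$.
\end{proof}

\subsection{The trace formula}\label{traceformula}
Let $F$ be a field containing $\Fq$. We define $F$-linear operators $\sigma$ and $\calc$ on $F[x]$ by $\sigma(x^n)=x^{qn}$ and
$$\calc(x^{n-1})=\begin{cases}x^{n/q-1}&\text{if }q\mid n,\\0&\text{otherwise,}\end{cases}\qquad n\ge1.$$
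Thus $\calc$ is the Cartier operator, and $\calc(\sigma(a)f)=a\,\calc(f)$. In a product of operators, a polynomial or a matrix stands for multiplication by it.

Let $\alpha$ be an $r\times r$ matrix over $F[x]$ with entries of degree at most $D$. The operator $\calc\alpha$ sends $(F[x]_{<n})^r$ into $(F[x]_{<n'})^r$, where $n'=\lfloor(n+D)/q\rfloor$. It therefore preserves $(F[x]_{<n})^r$ for $n\ge\lfloor D/(q-1)\rfloor$, and $\det(1-T\calc\alpha)$ is the same on all these spaces. We put
$$L(\alpha;T)=\prod_P\det\big(1-T^{d}\alpha(\zeta^{q^{d-1}})\cdots\alpha(\zeta^q)\alpha(\zeta)\big)^{-1}.$$
Here $P$ runs over the primes of $\Fq[x]$, $d=\deg P$, and $\zeta$ is a root of $P$ in an algebraic closure of $F$. For $r=1$ the product of the values of $\alpha$ is a resultant, and we have the twisted series of \cite[\S4]{APT}.

\begin{theorem}[Anderson's trace formula \cite{AND}; see also \cite{BP}]\label{thmtrace}
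We have
$$L(\alpha;T)=\det(1-T\calc\alpha).$$
\end{theorem}

\begin{proof}
We recall Dwork's argument. Over any coefficient ring, and for $f=\sum f_nx^n$, the diagonal entries of $\calc^mf$ in the monomial basis add up to
\begin{equation}\label{trace}
\Tr(\calc^mf)=\sum_{n\ge1}f_{n(q^m-1)}.
\end{equation}
Replace the coefficients of $\alpha$ by indeterminates over the Witt vectors of $\overline{\mathbb F}_q$, and replace the points $\zeta$ by their Teichm\"uller lifts. By \eqref{trace}, the sum of $f(\zeta)$ over the solutions of $\zeta^{q^m}=\zeta$ is $(q^m-1)\Tr(\calc^mf)+q^mf(0)$. Apply this to the trace of the matrix $\sigma^{m-1}(\alpha)\cdots\sigma(\alpha)\alpha$ and exponentiate. We get
$$L(\alpha;T)=\frac{\det(1-T\calc\alpha)}{\det(1-qT\calc\alpha)\det(1-qT\alpha(0))}.$$
It remains to reduce modulo $p$ and to specialize the indeterminates.
\end{proof}

\subsection{Artin $L$-series}\label{artin}
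In this subsection $A=\Fq[\theta]$. A \emph{representation} is a finite-dimensional $\Fq$-vector space $V$ with a continuous linear action of $\Gal(\Ksep/K)$. For a finite set $S$ of primes containing the ramified ones, we put
$$Z_S(V,j;T)=\prod_{P\notin S}\det\big(1-P^jT^{\deg P}\Frob_P\mid V\big)^{-1},$$
where $\Frob_P$ is the arithmetic Frobenius. For $j=\sum c_nq^n$ written in base $q$, set
\begin{equation}\label{beta}
\beta_j=\prod_{n\ge0}(\theta^{q^n}-x)^{c_n}\in A[x].
\end{equation}
This polynomial has degree $\ell_q(j)$ in $x$ and degree $j$ in $\theta$. The product of its values at the roots of a prime $P$ is $P(\theta)^j$.

Let $\alpha$ be an $r\times r$ matrix over $\Fq[x]$ with non-zero determinant. Let $V_\alpha$ be the space of columns $v\in(\Ksep)^r$ such that $v^{(q)}=\alpha(\theta)v$, where $v^{(q)}$ is obtained by raising each entry to the $q$-th power. The following is the usual correspondence of Lang and Katz.

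\begin{lemma}\label{lemlang}
The space $V_\alpha$ is a representation of dimension $r$, and every representation is of this form. If $S$ contains the primes dividing $\det\alpha(\theta)$, then $Z_S(V_\alpha,j;T)$ is obtained from $L(\alpha\beta_j;T)$ by removing the Euler factors at $S$.
\end{lemma}

\begin{proof}
The equations define a finite \'etale scheme of degree $q^r$ over $A[1/\det\alpha(\theta)]$. An $\Fq$-basis of $V_\alpha$ forms an invertible matrix $Y$, and $(\det Y)^{q-1}=\det\alpha(\theta)$. Modulo a prime above $P\notin S$, we have
$$\Frob_P(Y)\equiv Y^{(q^d)}\equiv\alpha(\zeta^{q^{d-1}})\cdots\alpha(\zeta)Y,$$
where $d=\deg P$ and $\zeta$ is the class of $\theta$. This identifies the Euler factors.

Conversely, given a representation, Hilbert's Theorem 90 provides $Y\in\mathrm{GL}_r(\Ksep)$ whose columns span a copy of it. Then $Y^{(q)}Y^{-1}\in\mathrm{GL}_r(K)$. We clear its denominators by multiplying $Y$ by a non-zero element of $A$.
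\end{proof}

By Theorem \ref{thmtrace}, for $S$ large enough $Z_S(V,j;T)$ is a polynomial, of degree bounded in terms of $V$, $S$ and $\ell_q(j)$. We denote its order at $T=1$ by $\nu_V(j)$. The inverse of each Euler factor above has the form $\det(1-P^jT^{\deg P}M)$, with $M$ a matrix over $\overline{\mathbb F}_q$. For $j\ge1$ it does not vanish at $T=1$. So $\nu_V(j)$ does not depend on $S$, it is additive in exact sequences, and
\begin{equation}\label{orderdet}
\nu_{V_\alpha}(j)=\ord_{T=1}\det(1-T\calc\alpha\beta_j).
\end{equation}

If $K'/K$ is a finite Galois extension with group $G$, its zeta function is formed with the norms of the ideals of the integral closure of $A$. Up to finitely many Euler factors, it is the $L$-series of $\Fq[G]$. We write $\nu_{K'}=\nu_{\Fq[G]}$.

\section{Permuting blocks of digits}

In this section $A$ is arbitrary. We fix an integer $d\ge1$.

\begin{definition}
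A decomposition $j=q^{e_1}j_1+\cdots+q^{e_r}j_r$, with positive integers $j_i$ and $0\le e_1<\cdots<e_r$, is \emph{$d$-separated} if $q^{e_{i+1}-e_i}>hdj_i$ for all $i<r$.
\end{definition}

For instance, suppose that $q^B\ge hd$. Cutting the expansion of $j$ at runs of at least $B$ zeros then gives a $d$-separated decomposition.

Let $U_i\subset\Kval$ be the $\Fq$-span of the elements $[I]^{j_i}$ with $I\subset A$ and $\deg I\le d$. The next lemma is a form of Kronecker's substitution.

\begin{lemma}\label{leminjective}
If the decomposition is $d$-separated, the $\Fq$-linear map
$$U_1\otimes_{\Fq}\cdots\otimes_{\Fq}U_r\longrightarrow\Kval,\qquad u_1\otimes\cdots\otimes u_r\longmapsto u_1^{q^{e_1}}\cdots u_r^{q^{e_r}},$$
is injective.
\end{lemma}

\begin{proof}
Let $w$ be the normalized valuation of a place of $\Kval$ with residue field $\Fq$. Each $U_i$ has a basis whose elements have distinct valuations. By \S\ref{special}, $U_i$ lies in the Riemann--Roch space of a divisor of degree at most $hdj_i$. Hence any two of these valuations differ by at most $hdj_i$.

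The products of basis elements have valuations $\sum_iq^{e_i}w_i$. Suppose that two tuples $(w_i)$ first differ at the index $i$. If $i<r$, the two sums are distinct modulo $q^{e_{i+1}}$. If $i=r$, they are clearly distinct. So the products are linearly independent over $\Fq$.
\end{proof}

Consider a series
$$Z(j;T)=\sum_Ic(I)[I]^jT^{\deg I},\qquad c(I)\in\Fq,\quad c(A)=1,$$
and an orbit $\calo$ such that $Z(j;T)$ is a polynomial of degree at most $d$ for all $j\in\calo$. Write $\nu(j)$ for its order at $T=1$. This applies to $Z_A$ with $d=g+\ell_q(j)$, and to $Z_S(V,j;T)$ with a suitable $d$.

\begin{theorem}\label{thmblocks}
Let $j=\sum q^{e_i}j_i$ be a $d$-separated decomposition of an element of $\calo$. For all $e'_1,\ldots,e'_r\in\NN$ such that $j'=\sum q^{e'_i}j_i$ lies in $\calo$, we have
$$\nu(j)\le\nu(j'),\qquad\deg Z(j;T)\ge\deg Z(j';T).$$
Both are equalities if the decomposition of $j'$ is also $d$-separated after reordering. In particular, $\nu$ attains its minimum on $\calo$ at every exponent whose non-zero digits are sufficiently far apart.
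\end{theorem}

\begin{proof}
Consider the polynomial
$$\mathcal Z(T)=\sum_{\deg I\le d}c(I)\,[I]^{j_1}\otimes\cdots\otimes[I]^{j_r}\,T^{\deg I},$$
with coefficients in $U_1\otimes\cdots\otimes U_r$. Both $Z(j;T)$ and $Z(j';T)$ are obtained by applying an $\Fq$-linear map to these coefficients. Such a map cannot increase the degree, and it cannot decrease the order at $T=1$. For $j$ the map is injective by Lemma \ref{leminjective}, so it preserves both. This proves the inequalities, and the equalities follow by exchanging $j$ and $j'$. For the last assertion, take the $j_i$ to be the non-zero digits.
\end{proof}

\section{An algebra of Cartier operators}\label{secalgebra}

In this section and the next, $A=\Fq[\theta]$. We fix a finite set $J$ of positive integers not divisible by $q$, and an integer $e$ such that $e\ge2\ell_q(j)+1$ for all $j\in J$.

\subsection{The representations $\Psi_j$}
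Adjoin to $\Fq[x]$ a symbol $\xi$ subject to $a\xi=\xi\sigma(a)$. Inside this ring, put
$$\calr_0=\Fq,\qquad\calr_m=\{\xi^ma:a\in\Fq[x],\ \deg a<e(q^m-1)\}\quad(m\ge1).$$
Since $\xi^ma\cdot\xi^{m'}a'=\xi^{m+m'}\sigma^{m'}(a)a'$, the sum $\calr=\bigoplus_m\calr_m$ is a graded $\Fq$-algebra.

Let $j\in J$ and $s=\ell_q(j)$. On $K[x]$ we have the operator $\kappa_j=\calc\beta_j$. It satisfies $a\kappa_j=\kappa_j\sigma(a)$ and
$$\kappa_j^m=\calc^m\beta_{j,m},\qquad\beta_{j,m}=\beta_j\,\sigma(\beta_j)\cdots\sigma^{m-1}(\beta_j).$$
Put $b=e+s/(q-1)$, and let $N_j$ be the $K$-span of the monomials $x^{n-1}$ with $1\le n<b$.

Let $m\ge1$ and $\xi^ma\in\calr_m$, so that $\deg_x(a\beta_{j,m})<b(q^m-1)$. Every monomial $x^{n'-1}$ occurring in $\kappa_j^m(ax^{n-1})$ then satisfies
$$n'<\frac{n+b(q^m-1)}{q^m}\le\max(n,b).$$
Thus $\kappa_j^ma$ preserves $N_j$, and it lowers the degree of every polynomial outside $N_j$. We obtain a homomorphism of graded $\Fq$-algebras
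$$\Psi_j:\calr\longrightarrow\End_K(N_j)[T],\qquad\xi^ma\longmapsto T^m\kappa_j^ma.$$

\begin{proposition}\label{propirreducible}
The operators $\kappa_j^ma$, for $\xi^ma\in\calr_m$ and $m\ge0$, span $\End_K(N_j)$ over $K$.
\end{proposition}

\begin{proof}
Let $F$ be an algebraic closure of $K$, and let $M\ne0$ be a subspace of $F\otimes_KN_j$ stable under these operators. By Burnside's theorem, it is enough to prove that $M=F\otimes_KN_j$.

Choose a non-zero $f\in M$. Take $m>s$ so large that $q^{m-1-s}>\deg f$ and $q^m\ge e$. The polynomials $f_n=\kappa_j^m(x^nf)$, for $0\le n<q^m$, satisfy
$$\beta_{j,m}f=\sum_{n=0}^{q^m-1}x^{q^m-1-n}\sigma^m(f_n),\qquad\deg f_n\le s.$$

We claim that they have no common root. Otherwise $\beta_{j,m}f$ would have a root of multiplicity at least $q^m$. By \eqref{beta}, the roots of $\beta_{j,m}$ are among the elements $\theta^{q^k}$ with $k\in\ZZ$. The multiplicity of $\theta^{q^k}$ is $\sum_{0\le i<m}c_{k+i}q^i$, where $c_n=0$ for $n<0$. At least one of the $s+1$ highest digits in this sum is zero, so the multiplicity is less than $q^m-q^{m-1-s}$. As $\deg f<q^{m-1-s}$, the claim follows.

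We can therefore write $1=\sum p_nf_n$. We may assume that $\deg p_n\le s$ for all $n$: pick an $f_{n_0}$ of maximal degree, reduce the $p_n$ with $n\ne n_0$ modulo $f_{n_0}$, and adjust $p_{n_0}$. For $0\le i\le e-2$ we have $n+iq^m<e(q^m-1)$, and so
$$x^if_n=\kappa_j^m(x^{n+iq^m}f)\in M.$$
Hence $x^i\in M$ for $0\le i\le e-2-s$. In particular $M$ contains $1,x,\ldots,x^{s-1}$.

Finally, let $n$ be an integer with $s<n<b$. For $m$ large, the integer $k=q^mn-1-\deg_x\beta_{j,m}$ satisfies $0\le k<e(q^m-1)$. Since $1\in M$, the polynomial $\kappa_j^m(x^k)$ lies in $M$, and its degree is exactly $n-1$. So $M$ contains a polynomial of every degree occurring in $N_j$.
\end{proof}

\begin{lemma}\label{lemtraces}
For every prime $P$ of $A$ there is an element $r_P\in\calr$ such that $\Tr\Psi_j(r_P)=P^jT^{\deg P}$ for all $j\in J$.
\end{lemma}

\begin{proof}
Let $m=\deg P$. For $\xi^ma\in\calr_m$, formula \eqref{trace} gives
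$$\Tr(\kappa_j^ma\mid N_j)=-\sum_{\zeta\in\mathbb F_{q^m}}a(\zeta)\beta_{j,m}(\zeta).$$
At the roots of $P$ we have $\beta_{j,m}(\zeta)=P(\theta)^j$. By the Chinese remainder theorem and the surjectivity of the trace $\mathbb F_{q^m}\to\Fq$, there is $a\in\Fq[x]$ of degree less than $q^m$ whose values at the roots of $P$ add up to $-1$, and which vanishes on the rest of $\mathbb F_{q^m}$. Take $r_P=\xi^ma$.
\end{proof}

\subsection{The centre}\label{centre}
We use the theorem of Posner and Rowen \cite[13.6.4 and 13.6.5]{MR}. It says that, if $R$ is a prime ring satisfying a polynomial identity and $C$ is its centre, then every non-zero two-sided ideal of $R$ contains a non-zero element of $C$, and $R\otimes_C\operatorname{Frac}(C)$ is a finite-dimensional central simple algebra over $\operatorname{Frac}(C)$.

Let $\cala_j=\Psi_j(\calr)$. By Proposition \ref{propirreducible}, this graded algebra spans the matrix algebra $\End_K(N_j)\otimes_KK(T)$ over $K(T)$. So it is a prime ring satisfying a polynomial identity. Its centre $C_j$ consists of the scalar matrices in $\cala_j$, and is a graded subring of $A[T]$.

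Put $F_j=\operatorname{Frac}(C_j)$ and $\mathcal B_j=\cala_j\otimes_{C_j}F_j$. The natural map
$$\mathcal B_j\otimes_{F_j}K(T)\longrightarrow\End_K(N_j)\otimes_KK(T)$$
is surjective. It is injective because its source is simple. Hence the matrix trace on $\cala_j$ is the reduced trace of $\mathcal B_j$. By Lemma \ref{lemtraces}, $F_j$ contains $P^jT^{\deg P}$ for all $P$. In particular it contains $\theta^jT$ and $(\theta+1)^jT$, so it has transcendence degree two over $\Fq$.

It follows that $C_j$ contains two algebraically independent homogeneous elements. We record two consequences, and one upper bound.
\begin{enumerate}
\item[(a)] The ring $C_j$ contains an element $cT^m$ with $m\ge1$ and $c\in A\setminus\Fq$.
\item[(b)] We have $\sum_{m\le n}\dim_{\Fq}(\cala_j)_m\gg n^2$ as $n\to\infty$.
\item[(c)] We have $\dim_{\Fq}(\cala_j)_m=O(m)$ as $m\to\infty$.
\end{enumerate}
For (c), note that the matrix of $\kappa_j^ma$ in the monomial basis has entries in $A$ of degree at most $jm$.

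\subsection{Independence of the exponents}

\begin{lemma}\label{lemfields}
Let $j,j'\in J$. Suppose that an isomorphism of $\Fq$-algebras $\varphi:F_j\to F_{j'}$ sends $P^jT^{\deg P}$ to $P^{j'}T^{\deg P}$ for every prime $P$. Then $j=j'$.
\end{lemma}

\begin{proof}
For $P\ne\theta$, put $u_P=P/\theta^{\deg P}$. For $n\ge1$, let $E_n\subset K$ be the field generated over $\Fq$ by the elements $u_P^n$. We have $\varphi(u_P^j)=u_P^{j'}$, so $\varphi(E_j)=E_{j'}$.

We first show that $E_n=K$ when $p\nmid n$. The extension $K/E_n$ is finite and separable, because $u_{\theta+1}^n$ is not a $p$-th power. The place $P$ is the only zero of $u_P^n$, so no other place of $K$ has the same restriction to $E_n$. This applies to all but two places of $K$. On the other hand, infinitely many places of $E_n$ split completely in $K$. Hence $E_n=K$.

Write $j=p^an$ and $j'=p^{a'}n'$, with $n$ and $n'$ prime to $p$. Then $E_j=K^{p^a}$ and $E_{j'}=K^{p^{a'}}$. The formula $\psi(f)=\varphi(f^{p^a})^{1/p^{a'}}$ defines an automorphism of the field $K$ such that
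$$\psi(u_P)^n=u_P^{n'},\qquad\psi(\lambda)=\lambda^{p^{a-a'}}\quad(\lambda\in\Fq).$$
The automorphism $\psi$ permutes the places of $K$, and the zero of $u_P$ is simple. Therefore $n=n'$, the quotient $\psi(u_P)/u_P$ is constant, and $\psi$ fixes every finite place. It must then fix $\infty$. As $u_P(\infty)=1$, we get $\psi(u_P)=u_P$.

In particular $\psi(1-\lambda/\theta)=1-\lambda/\theta$ for all $\lambda\in\Fq^\times$. So $\psi$ fixes $\theta$ and every element of $\Fq$. Thus $j/j'=p^{a-a'}$ is an integral power of $q$. Since $q$ divides neither $j$ nor $j'$, they are equal.
\end{proof}

\begin{proposition}\label{propindependent}
If $j$ and $j'$ are distinct elements of $J$, then $\Ker\Psi_j\not\subset\Ker\Psi_{j'}$.
\end{proposition}

\begin{proof}
Otherwise there is a surjective homomorphism of graded $\Fq$-algebras $\cala_j\to\cala_{j'}$ sending $\Psi_j(r)$ to $\Psi_{j'}(r)$.

Suppose that its kernel is non-zero. The kernel then contains a non-zero central element $z$. Since the kernel and the centre are graded, we may take $z$ homogeneous, say of degree $k$. Multiplication by $z$ is injective, so \S\ref{centre}(c) gives
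$$\sum_{m\le n}\dim(\cala_{j'})_m\le\sum_{m\le n}\dim(\cala_j/z\cala_j)_m=\sum_{n-k<m\le n}\dim(\cala_j)_m=O(n).$$
This contradicts \S\ref{centre}(b).

The homomorphism is therefore an isomorphism, and it extends to an isomorphism $\mathcal B_j\to\mathcal B_{j'}$. The induced isomorphism of centres $F_j\to F_{j'}$ is compatible with reduced traces. By Lemma \ref{lemtraces} it satisfies the hypothesis of Lemma \ref{lemfields}. So $j=j'$, a contradiction.
\end{proof}

\begin{corollary}\label{corcentral}
Let $i\in J$. There are infinitely many $c\in A$ for which one can find $m\ge1$ and $r\in\calr_m$ with
$$\Psi_i(r)=cT^m,\qquad\Psi_j(r)=0\quad\text{for all }j\in J\setminus\{i\}.$$
\end{corollary}

\begin{proof}
By Proposition \ref{propindependent}, the ideals $\Psi_i(\Ker\Psi_j)$ with $j\ne i$ are non-zero. Since $\cala_i$ is prime, so is their product. Hence $\bigcap_{j\ne i}\Ker\Psi_j$ maps onto a non-zero graded ideal of $\cala_i$. This ideal contains a non-zero homogeneous central element. Multiply it by the positive powers of the element of \S\ref{centre}(a), and take homogeneous preimages.
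\end{proof}

\section{Prescribing the orders of Artin $L$-series}

We keep the notation of \S\ref{secalgebra}.

\subsection{From operators to Galois representations}
The usual companion matrix turns an element of $\calr$ into a Galois representation.

\begin{lemma}\label{lemcompanion}
Let $\Phi$ be a non-zero element of $\bigoplus_{m\ge1}\calr_m$. There is a representation $V$ such that, for all $j\in J$,
$$\nu_V(j)=\ord_{T=1}\det(1-\Psi_j(\Phi)).$$
\end{lemma}

\begin{proof}
Write $\Phi=\sum_{m=1}^r\xi^ma_m$ with $a_r\ne0$. Let $\alpha$ be the $r\times r$ matrix with first column $(a_1,\ldots,a_r)$, with entries $1$ just above the diagonal, and with zeros elsewhere. Its determinant is $\pm a_r$, and we take $V=V_\alpha$.

For $n$ large, the operator $\calc\alpha\beta_j$ acts on $(K[x]_{<n})^r$ by
$$(f_1,\ldots,f_r)\longmapsto\big(\kappa_j(a_1f_1+f_2),\ldots,\kappa_j(a_{r-1}f_1+f_r),\kappa_j(a_rf_1)\big).$$
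The block of $1-T\calc\alpha\beta_j$ corresponding to $f_2,\ldots,f_r$ is unipotent. Eliminating it gives
$$\det(1-T\calc\alpha\beta_j)=\det\Big(1-\sum_{m=1}^rT^m\kappa_j^ma_m\ \Big|\ K[x]_{<n}\Big).$$
Each $\kappa_j^ma_m$ lowers degrees outside $N_j$, so the right-hand side equals $\det(1-\Psi_j(\Phi))$. We conclude by \eqref{orderdet}.
\end{proof}

We also need one operator with a simple zero at a given exponent.

\begin{lemma}\label{lemsimple}
For every $j\in J$ there is $\Phi_0\in\calr_1$ such that $\det(1-\Psi_j(\Phi_0))$ has a simple zero at $T=1$.
\end{lemma}

\begin{proof}
Choose $0\le n\le q-2$ such that $n+\ell_q(j)=k(q-1)$ for an integer $k\ge1$. Put $\Phi_0=\xi(-x)^n$. The polynomial $f=(-x)^n\beta_j$ is monic of degree $k(q-1)$ in $x$. The determinant in question is $\det(1-T\calc f)\in A[T]$, and it can be computed on $K[x]_{<k}$.

The operator $\calc f$ preserves $K[x]_{<k-1}$ and is the identity on the quotient. So the determinant vanishes at $T=1$. Modulo $\theta$ we have $f\equiv x^{k(q-1)}$. The operator $\calc x^{k(q-1)}$ fixes $x^{k-1}$, and sends each monomial of lower degree to zero or to a monomial of higher degree. Hence the determinant is congruent to $1-T$ modulo $\theta$, and the zero is simple.
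\end{proof}

\subsection{The theorem and its consequences}

\begin{theorem}\label{thmartin}
Let $J$ be a finite set of positive integers not divisible by $q$, and let $\mu:J\to\NN$ be a function. There is a continuous finite-dimensional representation $V$ of the absolute Galois group of $\Fq(\theta)$ over $\Fq$ such that $\nu_V(j)=\mu(j)$ for all $j\in J$.
\end{theorem}

\begin{proof}
The orders are additive under direct sums. It is therefore enough to treat the case where $\mu$ equals $1$ at one element $j$ and $0$ at the others. Let $\Phi_0$ be given by Lemma \ref{lemsimple} for this $j$.

For each $i\in J\setminus\{j\}$, Corollary \ref{corcentral} gives an element $r_i\in\calr_{m_i}$ with $m_i\ge1$ such that $\Psi_i(r_i)=c_iT^{m_i}$ and $\Psi_{i'}(r_i)=0$ for $i'\ne i$. There are infinitely many choices for $c_i$. So we may assume that $1-c_i$ is not an eigenvalue of $\Psi_i(\Phi_0)|_{T=1}$. Put
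$$\Phi=\Phi_0+\sum_{i\ne j}r_i.$$
Then $\Psi_j(\Phi)=\Psi_j(\Phi_0)$, so $\det(1-\Psi_j(\Phi))$ has a simple zero at $T=1$. For $i\ne j$ we have $\Psi_i(\Phi)=\Psi_i(\Phi_0)+c_iT^{m_i}$, so $\det(1-\Psi_i(\Phi))$ does not vanish at $T=1$. Lemma \ref{lemcompanion} now gives $V$.
\end{proof}

\begin{corollary}\label{coridentity}
Two positive integers $j,j'$ satisfy $\nu_V(j)=\nu_V(j')$ for all $V$ if and only if $j'/j\in q^{\ZZ}$. The identity is the only element of $S_{(q)}$ which preserves $\nu_V$ for all $V$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thmartin} and the identity $\nu_V(qj)=\nu_V(j)$. Suppose that $\rho_*$ preserves every $\nu_V$. Taking $j=q^n+q^{n+1}$ gives $|\rho(n+1)-\rho(n)|=1$ for all $n$. The only permutation of $\NN$ with this property is the identity.
\end{proof}

\begin{corollary}\label{cordedekind}
Let $j$ be a positive integer with at least two non-zero digits in base $q$. There is a finite Galois extension $K'$ of $\Fq(\theta)$ such that $\nu_{K'}(j)>\nu_{K'}(j'')$ for every $j''$ in the orbit of $j$ whose non-zero digits are sufficiently far apart.
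\end{corollary}

\begin{proof}
Moving the highest digit of $j$ up by one place gives an element $j'$ of its orbit with $j'/j\notin q^{\ZZ}$. By Theorem \ref{thmartin}, there is a representation $V$ with $\nu_V(j)=1$ and $\nu_V(j')=0$. Let $K'$ be the extension cut out by $V$, and let $G$ be its Galois group. There is an exact sequence
$$0\to V\to\Fq[G]^n\to V'\to0$$
with $n=\dim V$. By Theorem \ref{thmblocks}, we have $\nu_V(j'')\le\nu_V(j')=0$ and $\nu_{V'}(j'')\le\nu_{V'}(j)$. Hence $n\nu_{K'}(j)\ge1+n\nu_{K'}(j'')$.
\end{proof}

\begin{remark}
The hypothesis on $j$ cannot be dropped. If $j$ has a single non-zero digit, any two elements of its orbit differ by a factor in $q^{\ZZ}$, so all the orders agree on that orbit.
\end{remark}

\section{Twisted Hermitian curves}

In this section $Q\ge4$ is a power of $2$ and $q=Q^2$. We fix $c\in\Fq\setminus\mathbb F_Q$ and put $\delta=c+c^Q\in\mathbb F_Q^\times$. Let $X$ be the smooth plane curve with affine equation
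$$y^Q+y=x^{Q+1}+c.$$
It has genus $g=Q(Q-1)/2$ and a single point $\infty$ at infinity. The functions $x$ and $y$ generate $A$ and have degrees $Q$ and $Q+1$. We take $\pi=x/y$, so that both are monic.

\begin{theorem}\label{thmcurve}
For the ring $A$ above, the following hold.
\begin{enumerate}
\item We have $Z_A(q-1;T)=Z_A(2q-2;T)=(1+T)^Q$.
\item For every $n\ge q$, the polynomial $Z_A(q^n+q-2;T)$ has degree $g+1$ and a simple zero at $T=1$.
\end{enumerate}
In particular, neither the order of the trivial zero nor the degree of the special polynomial is constant on the orbit of $2q-2=q+(q-2)$.
\end{theorem}

\subsection{Generators of the ideals $I^{q-1}$}
Let $\gamma$ be the involution $(x,y)\mapsto(x,y+\delta)$ of $X$. Choose $\eta$ with $\eta^Q+\eta=c$. Then $\eta^q=\eta+\delta$, so $\eta\in\mathbb F_{q^2}$. Let $O$ be the point $(0,\eta)$ of $X$.

We identify a non-zero ideal $I$ of $A$ with its set of geometric zeros $R=(x_R,y_R)$, counted with multiplicity. Its norm to $\Fq[y]$ is generated by $n_I=\prod_{R\in I}(y+y_R)$.

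\begin{lemma}\label{lemgenerators}
The ideal $I^{q-1}$ is principal. Its monic generator $f_I=[I]^{q-1}$ satisfies
\begin{equation}\label{valueO}
f_I(O)^q=n_I(\eta)^{q-Q}\,n_I(\eta+\delta)^{q-1}.
\end{equation}
\end{lemma}

\begin{proof}
As for the Hermitian curve itself, we use the tangent lines. For an affine point $R$, put $t_R=y+x_R^Qx+y_R^Q+c$. On the line $t_R=0$, the equation of $X$ becomes $(x+x_R)^Q(x+x_R^q)=0$. The point of this line with abscissa $x_R^q$ has ordinate $y_R^q+\delta$. So
$$\operatorname{div}(t_R)=Q\,(R)+\big(\gamma(x_R^q,y_R^q)\big)-(Q+1)(\infty).$$
The $q$-th power map permutes the points of $I$. Hence $t_I=\prod_{R\in I}t_R$ is a monic element of $A$ which generates $I^Q\gamma(I)$. It follows that $f_I=t_I^Q/t_{\gamma(I)}$ is the monic generator of $I^{q-1}$.

We have $t_R(O)=(\eta+y_R)^Q$. Therefore
$$t_I(O)=n_I(\eta)^Q,\qquad t_{\gamma(I)}(O)=n_I(\eta+\delta)^Q=n_I(\eta)^{qQ}.$$
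If $n_I(\eta)\ne0$, both sides of \eqref{valueO} equal $n_I(\eta)^{1-Q}$, because $n_I(\eta)\in\mathbb F_{q^2}$. If $n_I(\eta)=0$, then $O$ is a zero of $I$, as it is the only point with ordinate $\eta$. Both sides then vanish.
\end{proof}

\begin{lemma}\label{lemconstant}
The coefficients of $Z_A(q-1;T)$ lie in $\Fq$.
\end{lemma}

\begin{proof}
The curve $X$ has $Q^3(Q+1)$ distinct automorphisms over $\Fq$ of the form
$$(x,y)\longmapsto(\epsilon x+a,\ y+a^Q\epsilon x+b),$$
where $\epsilon,a,b\in\Fq$ satisfy $\epsilon^{Q+1}=1$ and $b^Q+b=a^{Q+1}$. They fix $\infty$ and permute the ideals of each degree. To first order they multiply $\pi$ by an element of $\Fq^\times$. So they preserve the set of monic elements of degree divisible by $q-1$.

Consequently they fix the coefficient $\sum_{\deg I=n}f_I\in A$ of $T^n$. A non-constant element $f\in A$ fixed by all of them has $\deg f=[K:\Fq(f)]\ge Q^3(Q+1)$. By Lemma \ref{lempowersums} we may assume that $n\le g+1$. The coefficient then has degree at most $(g+1)(q-1)<Q^4$, so it is constant.
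\end{proof}

\subsection{Evaluation at the point $O$}
Put $z=y+\eta$ and $\phi=y^Q+y+c=z^Q+z$. For $0\le i\le Q$, let
$$\alpha_i=z^{q-Q}(z+\delta)^{q-1}\phi^{(Q-1)i}.$$
We use the notation of \S\ref{traceformula}, with $F=\mathbb F_{q^2}$ and with the variable $y$ in place of $x$.

\begin{lemma}\label{lemfactor}
We have $Z_A(q-1;T)=\prod_{i=0}^Q\det(1-T\calc\alpha_i)$.
\end{lemma}

\begin{proof}
For a monic $a\in\Fq[y]$, put $\chi(a)=a(\eta)^{q-Q}a(\eta+\delta)^{q-1}$. This is the product of the values of $\alpha_0$ at the roots of $a$. By Lemma \ref{lemconstant}, the coefficients of $Z_A(q-1;T)$ are unchanged when we evaluate them at $O$ and raise them to the $q$-th power. So \eqref{valueO} gives
$$Z_A(q-1;T)=\sum_I\chi(n_I)T^{\deg I}.$$

Since $Q+1$ divides $q-1$, the equation $x^{Q+1}=\phi$ makes $K$ a Kummer extension of $\Fq(y)$. For a prime $P$ of $\Fq[y]$, let $\varepsilon(P)$ be the product of the values of $\phi^{Q-1}$ at the roots of $P$. If $P\nmid\phi$, the Frobenius at $P$ multiplies $x$ by $\varepsilon(P)$. If $P\mid\phi$, then $\varepsilon(P)=0$, and $P$ is totally ramified because $\phi$ is squarefree. In both cases, with $0^0=1$ and $U$ an indeterminate,
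$$\prod_{\mathfrak P\mid P}\big(1-U^{\deg\mathfrak P/\deg P}\big)=\prod_{i=0}^Q\big(1-\varepsilon(P)^iU\big).$$
Taking $U=\chi(P)T^{\deg P}$ shows that $Z_A(q-1;T)=\prod_iL(\alpha_i;T)$. We conclude by Theorem \ref{thmtrace}.
\end{proof}

\begin{lemma}\label{lemdeterminants}
The polynomial $\det(1-T\calc\alpha_i)$ equals $1$ for $i=1$. It equals $1+T$ for $i=0$ and for $2\le i\le Q$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the $F$-linear operator on $F[z]$ which sends $z^{n-1}$ to $z^{n/Q-1}$ if $Q\mid n$, and to $0$ otherwise. Since $\sigma(z+\delta)=z^q$, the operator $\calc$ is $\mathcal D^2$ followed by the substitution $z\mapsto z+\delta$. For $a\in\mathbb F_Q[z]$ we have $\mathcal D(a^Qf)=a\,\mathcal D(f)$.

Let $G\in F[z,w]$ have degree at most $Q$ in $z$, and let $G_Q(w)$ be its coefficient of $z^Q$. For $\lambda\in\mathbb F_Q$, expanding $G$ in powers of $z+\lambda$ gives
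\begin{equation}\label{first}
\mathcal D\big((z+\lambda)^{Q-1}G(z,z^Q)\big)=G(\lambda,z)+(z+\lambda)G_Q(z).
\end{equation}
We also have $\delta z^{Q-1}(z+\delta)^{Q-1}=(z+\delta)^Qz^{Q-1}+z^Q(z+\delta)^{Q-1}$. Applying \eqref{first} with $\lambda=0$ and $\lambda=\delta$, the terms in $G_Q$ cancel, and we get
\begin{equation}\label{second}
\mathcal D\big(z^{Q-1}(z+\delta)^{Q-1}G(z,z^Q)\big)=\delta^{-1}\big((z+\delta)G(0,z)+zG(\delta,z)\big).
\end{equation}

The degree of $\alpha_i$ is $(q-1)+(q-Q)(i+1)$, which is less than $(q-1)(i+2)$. So the determinant can be computed on the polynomials of degree at most $i$. For $i=0$, formulas \eqref{first} and \eqref{second} with $G=1$ give $\mathcal D(\alpha_0)=z^{Q-1}(z+\delta)^{Q-1}$ and $\calc(\alpha_0)=1$. The determinant is $1+T$.

Now let $1\le i\le Q$. Then
$$\alpha_i=\big(z^{Q-1}(z+\delta)^{Q-1}\phi^{i-1}\big)^Q\,(z+\delta)^{Q-1}\phi^{Q-i}.$$
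Let $f\in F[z]$ have degree at most $i$, and let $f_i$ be its coefficient of $z^i$. Formula \eqref{first} with $G=(z+w)^{Q-i}f(z)$ gives
$$\tilde f:=\mathcal D\big((z+\delta)^{Q-1}\phi^{Q-i}f\big)=f(\delta)(z+\delta)^{Q-i}+f_i\cdot(z+\delta).$$
Next apply \eqref{second} with $G=(z+w)^{i-1}\tilde f(z)$, and substitute $z+\delta$ for $z$. We obtain
\begin{equation}\label{cartiervalue}
\calc(\alpha_if)=\delta^{-1}\big(\tilde f(0)\,z(z+\delta)^{i-1}+\tilde f(\delta)\,z^{i-1}(z+\delta)\big).
\end{equation}

If $i\ge2$, the right-hand side vanishes at $z=\delta$. So we may restrict to the polynomials with $f(\delta)=0$. On this subspace \eqref{cartiervalue} reads $\calc(\alpha_if)=f_i\,z(z+\delta)^{i-1}$. This is a projection of rank one, and the determinant is $1+T$.

If $i=1$, then $\tilde f(\delta)=0$, so the image lies in the line spanned by $z$. For $f=z$ we have $\tilde f(0)=\delta^Q+\delta=0$. The operator is therefore nilpotent, and the determinant is $1$.
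\end{proof}

\subsection{Proof of Theorem \ref{thmcurve}}
Lemmas \ref{lemfactor} and \ref{lemdeterminants} give $Z_A(q-1;T)=(1+T)^Q$. Squaring the coefficients gives $Z_A(2q-2;T)$. This proves (1).

For (2) we need two facts about ideal classes. First, the $h$ elements $[I_{\mathfrak c}]$ are linearly independent over $K$. Indeed, $[I]^{q-1}\in K^\times$ for all $I$ by Lemma \ref{lemgenerators}, and $K$ contains the $(q-1)$-th roots of unity. Moreover, if $[I]\in K$, then $[I]$ generates $I$. So the elements $[I]$ generate a group of order $h$ modulo $K^\times$. By Kummer theory $[\Kval:K]=h$, and the $[I_{\mathfrak c}]$ form a basis of $\Kval$.

Second, there is a class $\mathfrak c$ with $n_0(\mathfrak c)=g$ and $n_1(\mathfrak c)=g+1$. By a theorem of Ballet and Le Brigand \cite{BL}, a curve of genus $g\ge2$ over a finite field with at least four elements has a rational divisor of degree $g-1$ which is not linearly equivalent to an effective divisor. The ideal class defined by such a divisor contains no integral ideal of degree less than $g$. Hence $g\le n_0(\mathfrak c)<n_1(\mathfrak c)\le g+1$.

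Now let $j=(q-2)+q^n$ with $n\ge q$. By Weil's bound $h\le(Q+1)^{2g}$, and so
$$h(g+1)\le\big(2(Q+1)^2\big)^g\le q^{2g}.$$
Since $n\ge2g+1$, the decomposition of $j$ with $j_1=q-2$ and $j_2=1$ is $(g+1)$-separated. By \eqref{classsum}, the derivative of $Z_A(j;T)$ at $T=1$ and the coefficient of $T^{g+1}$ are the images, under the map of Lemma \ref{leminjective}, of
$$\sum_{n_1(\mathfrak c)-n_0(\mathfrak c)\ \mathrm{odd}}[I_{\mathfrak c}]^{q-2}\otimes[I_{\mathfrak c}]\qquad\text{and}\qquad\sum_{n_1(\mathfrak c)=g+1}[I_{\mathfrak c}]^{q-2}\otimes[I_{\mathfrak c}].$$
Both sums are non-empty by the second fact, so both are non-zero by the first. Their images are non-zero by Lemma \ref{leminjective}. Formula \eqref{classsum} also shows that $Z_A(j;1)=0$ and that the degree is at most $g+1$. This proves (2). \qed

\begin{remark}
Passing to a subgroup $S_{(q^r)}$ does not restore the invariance. For $m\ge1$, the integers
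$$(q-2)q^{r-1}+q^{rm}=q^{r-1}\big(q^{r(m-1)+1}+q-2\big)$$
lie in one orbit of $S_{(q^r)}$. The order is $Q$ for $m=1$, and it is $1$ for large $m$.
\end{remark}

\section{Link with twists of the Carlitz module}

When $V$ has dimension one, $\nu_V(j)$ is the analytic rank of a twist of the $j$-th tensor power of the Carlitz module, in the sense of Grishkov and Logachev \cite{GL}. Niedbala Giraudin \cite{GIR} proved that these ranks are unbounded when $j$ has a single non-zero digit and this digit is at most $q-2$. He also observed, for the affine group acting on the line, that invariance together with a degree bound can force the coefficients of an $L$-series to be constant. Lemma \ref{lemconstant} is an argument of the same kind. Theorem \ref{thmartin} allows any dimension, and in return it gives exact orders at any finite set of exponents.

We end with the limits of our results. They concern the orders of vanishing at negative integers and the degrees of the special polynomials. They say nothing about the action of $S_{(q)}$ on the expansions of the other zeros of the zeta function of $\Fq[\theta]$, which is also discussed in \cite{GOS2,GOS3}. Our counterexamples for Artin $L$-series and for zeta functions of extensions exist for every $q$, whereas those for $Z_A$ are in characteristic two. We leave two questions open.

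\begin{question}
Does Theorem \ref{thmartin} remain true for Dirichlet characters of $\Fq[\theta]$ with values in $\overline{\mathbb F}_q$?
\end{question}

\begin{question}
In odd characteristic, is there a ring $A$, with $\infty$ rational, for which the orders of the trivial zeros are not invariant under $S_{(q)}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AND} G. W. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem{ADT} B. Angl\`es, T. Ngo Dac and F. Tavares Ribeiro, \emph{Twisted characteristic $p$ zeta functions}, J. Number Theory \textbf{168} (2016), 180--214.

\bibitem{AP} B. Angl\`es and F. Pellarin, \emph{Functional identities for $L$-series values in positive characteristic}, J. Number Theory \textbf{142} (2014), 223--251.

\bibitem{APT} B. Angl\`es, F. Pellarin and F. Tavares Ribeiro, \emph{Arithmetic of positive characteristic $L$-series values in Tate algebras}, with an appendix by F. Demeslay, Compos. Math. \textbf{152} (2016), 1--61.

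\bibitem{BL} S. Ballet and D. Le Brigand, \emph{On the existence of non-special divisors of degree $g$ and $g-1$ in algebraic function fields over $\Fq$}, J. Number Theory \textbf{116} (2006), 293--310.

\bibitem{BDM} V. Bautista-Ancona, J. Diaz-Vargas and J. L. Maldonado-Baz\'an, \emph{Orders of vanishing of zeros of characteristic $p$ zeta function}, arXiv:math/0608755.

\bibitem{BP} G. B\"ockle and R. Pink, \emph{Cohomological theory of crystals over function fields}, EMS Tracts in Mathematics \textbf{9}, European Mathematical Society, 2009.

\bibitem{DV} J. Diaz-Vargas, \emph{On zeros of characteristic $p$ zeta function}, J. Number Theory \textbf{117} (2006), 241--262.

\bibitem{GOS} D. Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

\bibitem{GOS2} D. Goss, \emph{$\zeta$-phenomenology}, in: Noncommutative geometry, arithmetic, and related topics, Johns Hopkins University Press, 2011; arXiv:0806.3463.

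\bibitem{GOS3} D. Goss, \emph{Digit permutations revisited}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 693--728.

\bibitem{GL} A. Grishkov and D. Logachev, \emph{Resultantal varieties related to zeroes of $L$-functions of Carlitz modules}, Finite Fields Appl. \textbf{38} (2016), 116--176.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics \textbf{30}, American Mathematical Society, 2001.

\bibitem{GIR} D. Niedbala Giraudin, \emph{Explicit twists of the Carlitz module and of its tensor powers with unbounded analytic rank}, arXiv:2610.00379.

\bibitem{PEL} F. Pellarin, \emph{Values of certain $L$-series in positive characteristic}, Ann. of Math. (2) \textbf{176} (2012), 2055--2093.

\bibitem{PER} R. B. Perkins, \emph{An exact degree for multivariate special polynomials}, arXiv:1402.4000.

\bibitem{THA} D. S. Thakur, \emph{On characteristic $p$ zeta functions}, Compositio Math. \textbf{99} (1995), 231--247.

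\end{thebibliography}

\end{document}
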